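# A short construction of a rigid minimal complete Boolean algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jech and Shelah that a minimal real can be adjoined by a rigid complete Boolean algebra.

Call a complete Boolean algebra *simple* [3] when it is atomless and each of its proper complete subalgebras has an atom. McAloon [8] showed that an atomless complete algebra is simple exactly when it is both *rigid* (its only automorphism is the identity) and *minimal* (it yields a minimal extension of the ground model). He asked whether ZFC provides an example.

The question is naturally approached through forcing, for which our reference is [4]. A real $g\notin V$ is *minimal over* $V$ if $g\in V[X]$ for every set of ordinals $X\in V[g]\setminus V$. Sacks [10] obtained such a real by forcing with perfect trees, but his algebra is not rigid. Under $V=L$, simple algebras are given by Jensen's forcing [7] and by the constructions in [3].

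Jech and Shelah answered McAloon's question in [5], and treated uncountably many generators in [6]. The proof in [5] uses the method of [2], with trees whose branching is governed by two fast growing sequences. One fusion argument gives minimality. A second, which maintains several numerical bounds at once, establishes the bounding property from which rigidity follows. The proof below needs only the fusion argument of Sacks. We choose the trees so that rigidity then reduces to counting the leaves of a finite tree.

**Theorem** (Jech and Shelah [5]). *Some notion of forcing $\mathcal P$ has a rigid completion $B(\mathcal P)$ and extends $V$ by a real $g$ that is minimal over $V$.*

**Corollary.** *Simple complete Boolean algebras with countably many generators exist.*

From [5] we keep the idea of letting the number of successors depend on the node; compare also the rigid tree algebras of Brenner [1]. In place of a growth condition, we require that a node which splits at all splits fully. Trees of this kind, over a fixed alphabet, were studied by Newelski and Rosłanowski [9].

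A *tree* is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. Successors are always immediate successors, and a node *splits* if it has more than one. Fix pairwise distinct powers of two $N_s$, one for each $s\in\omega^{<\omega}$. Since binary expansions are unique, for every node $t$ and every finite set of nodes $Z$,

$$N_t=\sum_{v\in Z}N_v\quad\text{implies}\quad Z=\{t\}.\tag{1}$$

**Definition.** $\mathcal P$ consists of the trees $p$ such that every node of $p$ has an extension that splits in $p$, and

$$\text{if $s$ splits in $p$, then its successors in $p$ are exactly } s^\frown 0,\dots,s^\frown N_s.\tag{2}$$

The ordering is inclusion.

For example, letting every node split as in (2) produces a condition. The *stem* of a condition is its shortest splitting node. For $s\in p$, the nodes of $p$ comparable with $s$ form a condition $p_s$. If $s\in q\setminus p$, then $q_s$ is incompatible with $p$. So $\mathcal P$ is separative, and we regard it as a dense subset of the atomless algebra $B=B(\mathcal P)$.

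For a generic $G\subseteq\mathcal P$, let $g:\omega\to\omega$ be the union of the stems of the conditions in $G$. It is a branch of every $p\in G$. We have $g\notin V$, because every condition has a node off any given real of $V$. Write $[s]=\|s\subset\dot g\|$. Each $q\le p$ has, for each $n$, an extension $q_s\le p_s$ with $s$ of length $n$, and so

$$p=\sum_{s\in p\cap\omega^n}p_s,\qquad\quad p\cdot[s]=\begin{cases}p_s&\text{if }s\in p,\\ 0&\text{if }s\notin p.\end{cases}\tag{3}$$

If $q\not\le p$, then $q$ meets some $[s]$ with $s\notin p$. Hence $p=-\sum_{s\notin p}[s]$. It follows that the countably many elements $[s]$ generate $B$ as a complete algebra, and that $V[G]=V[g]$.

Both parts of the Theorem rest on the next lemma, which is proved by Sacks' argument. Given a name $\dot x$ for a function, say that two conditions *disagree* if, for some $\alpha$, they decide $\dot x(\alpha)$ and give it different values. Disagreement persists when the conditions are strengthened.

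**Lemma.** *Suppose that $p_0$ forces that $\dot x$ is a function from the ordinal $\lambda$ into $V$, and that $\dot x\notin V$. Then there is a $p\le p_0$ such that*

$$p_s\text{ and }p_{s'}\text{ disagree whenever }s,s'\in p\text{ are incomparable.}\tag{4}$$

*Proof.* Any $q,q'\le p_0$ have extensions that disagree. Indeed, $q$ leaves some $\dot x(\alpha)$ undecided; extend $q'$ to decide it, and then extend $q$ to give it another value.

Now let $q\le p_0$ have stem $t$. Treating the finitely many pairs one after another, choose pairwise disagreeing conditions

$$q^i\le q_{t^\frown i}\qquad(i=0,\dots,N_t),$$

and call them the *children* of $q$. Let $Q$ consist of $p_0$, its children, their children, and so on. Let $p\subseteq p_0$ be the tree of all initial segments of stems of members of $Q$.

If neither of two distinct members of $Q$ descends from the other, then their stems part at the stem of their last common ancestor. So the splitting nodes of $p$ are exactly the stems of the members of $Q$. Each has all the successors required by (2), and thus $p\in\mathcal P$.

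If $q\in Q$ has stem $t$, then the members of $Q$ whose stems extend $t^\frown i$ are $q^i$ and its descendants. Hence $p_{t^\frown i}\le q^i$. Any two incomparable nodes of $p$ extend $t^\frown i$ and $t^\frown j$ for some such $t$ and some $i\ne j$, which gives (4). $\square$

Minimality follows at once.

**Lemma.** *The real $g$ is minimal over $V$.*

*Proof.* Let $X\subseteq\lambda$ be in $V[G]\setminus V$, and let $\dot x$ name its characteristic function $x$. By density, some $p\in G$ satisfies (4). For each $n$, the condition $p_{g\restriction n}$ is in $G$, so every value of $\dot x$ that it decides agrees with $x$. By (4), no other $p_s$ with $s\in p\cap\omega^n$ has this property. This defines $g$ in $V[X]$. $\square$

We turn to rigidity. Suppose that $\pi$ is an automorphism of $B$ other than the identity. Then $\pi$ moves some generator $[s]$, say with $s$ of length $n$. Both $\{[a]:a\in\omega^n\}$ and $\{\pi[b]:b\in\omega^n\}$ are partitions of $1$, so there are distinct $a,b\in\omega^n$ and a condition

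$$p_0\le[a]\cdot\pi[b].\tag{5}$$

Let $\dot h=\pi(\dot g)$. It names a real not in $V$, and $\|u\subset\dot h\|=\pi[u]$. Apply the first lemma to the function $k\mapsto\dot h\restriction k$, obtaining $p\le p_0$.

For $s\in p$, let $s^*$ be the longest initial segment of $\dot h$ decided by $p_s$; it is finite because $\dot h$ is forced not to be in $V$. Thus $p_s\le\pi[s^*]$. The map $s\mapsto s^*$ preserves inclusion, and by (4) it preserves incomparability. In particular, if $s'\in p$ is any other node of the same length as $s$, then $p_{s'}$ is disjoint from $\pi[s^*]$. So (3) gives

$$p\cdot\pi[s^*]=p_s\qquad(s\in p).\tag{6}$$

By density, choose a condition $q$ and then a condition $r$ such that

$$r\le\pi(q)\le p,$$

and let $t$ be the stem of $r$. By (5) we have $r\le[a]$ and $q\le[b]$. Therefore $t$ extends $a$, while every node of $q$ is comparable with $b$. Hence

$$t\notin q.\tag{7}$$

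Let $S=\{t^\frown i:i\le N_t\}$, which by (2) is the set of successors of $t$ both in $r$ and in $p$. The set $F=\{s^*:s\in S\}$ consists of $N_t+1$ pairwise incomparable extensions of $t^*$. For $s\in S$ we have

$$0\neq r_s\le\pi(q)\cdot p_s\le\pi(q\cdot[s^*]),$$

so $s^*\in q$ by (3). Thus $t^*\in q$ and $F\subseteq q_{t^*}$. Moreover, by (6),

$$\pi(q_{t^*})=\pi(q)\cdot\pi[t^*]\le p_t=\sum_{s\in S}p_s\le\sum_{s\in S}\pi[s^*],$$

and so $q_{t^*}\le\sum_{u\in F}[u]$. Consequently, for each node $v$ of $q_{t^*}$, the element $[v]$ meets some $[u]$ with $u\in F$, and then $v$ is comparable with $u$.

We have shown that $F$ is a maximal antichain of nodes of $q_{t^*}$, of size $N_t+1$. The following lemma, applied to $q_{t^*}$, contradicts (7) and so completes the proof of the Theorem.

**Lemma.** *If a tree $T\in\mathcal P$ has a maximal antichain $F$ with $N_t+1$ elements, then $t\in T$.*

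*Proof.* Let $E$ be the set of proper initial segments of members of $F$. Then $E\cup F$ is a finite tree whose set of leaves is $F$. If $v\in E$, then every successor $w$ of $v$ in $T$ lies in this finite tree: $w$ is comparable with some $u\in F$, and $u\subseteq v$ is impossible because $F$ is an antichain, so $w\subseteq u$.

Build the finite tree up from its root, each time replacing a node of $E$ by its successors. We start with one leaf. By (2), a node $v$ increases the number of leaves by $N_v$ if it splits in $T$, and by $0$ otherwise. Hence

$$N_t=|F|-1=\sum\{N_v: v\in E\text{ and }v\text{ splits in }T\}.$$

By (1), $t\in E\subseteq T$. $\square$

The Corollary follows by McAloon's characterization. For completeness, here is the deduction for our algebra. We write $B_c=\{b\in B:b\le c\}$, and similarly for subalgebras.

*Proof of the Corollary.* We know that $B$ is atomless and countably generated. Let $A=\{a_\alpha:\alpha<\lambda\}$ be an atomless complete subalgebra, and let $\bar p$ denote the least element of $A$ above $p$. Let $\dot x$ name the function from $\lambda$ to $2$ with $\|\dot x(\alpha)=1\|=a_\alpha$. No $p$ decides all values of $\dot x$, since $\bar p$ would then be an atom of $A$. So the set $D$ of conditions satisfying (4) is dense.

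Let $p\in D$. By (3) and (4), $p\cdot\overline{p_s}=p_s$ for every $s\in p$. The $p_s$ generate $B_p$, so the complete homomorphism $a\mapsto a\cdot p$ maps $A_{\bar p}$ onto $B_p$. It is one-to-one by the definition of $\bar p$.

If $p\ne\bar p$, take $q\in D$ with $q\le\bar p-p$. Then $\bar q\le\bar p$, and $B_q\cong A_{\bar q}\cong B_{p\cdot\bar q}$. As $q$ and $p\cdot\bar q$ are disjoint, exchanging these two factors gives a nontrivial automorphism of $B$, contrary to the Theorem. Hence $D\subseteq A$, and so $A=B$. $\square$
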